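# The Burnside process on the flag variety for every q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Morton-Ferguson showed that, for fixed $n$ and $q\to\infty$, the Burnside process on flags in $\mathbb F_q^n$ samples uniformly from a Robinson–Schensted cell. We prove this with total variation error at most $3n^2/q$. For every $q\ge2$, we show that the insertion tableau is conserved macroscopically for $o(\sqrt n)$ steps. We prove that the mixing time is at least of order $qn^{1/4}+n^{1/2}$ and at most of order $qn^2\log n$. In every Lie type the spectral gap has order exactly $1/q$. Finally, we show that the large-$q$ limit need not be uniform on cells outside type A, and we determine it.

## 1. Introduction

Let $G$ be $\mathrm{GL}_n(\mathbb F_q)$ with $n\geq 2$, or a finite Chevalley group over $\mathbb F_q$ with irreducible root system. Let $B$ be a Borel subgroup, $U$ its unipotent radical, $W$ the Weyl group, and $X=G/B$.

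From a flag $F\in X$, the Burnside process chooses a uniform $u\in U$ fixing $F$, and then a uniform flag fixed by $u$. Recording only the Bruhat cell gives a symmetric Markov kernel $K$ on $W$. Let $\gamma$ be its spectral gap and $\tau_{\rm mix}(\varepsilon)$ its worst-case total variation mixing time, where $0<\varepsilon<1/2$.

For $w\in S_n$, let $P(w),Q(w)$ be the Robinson–Schensted tableaux. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. We view $w$ as a deck in which card $i$ has position $w^{-1}(i)$.

### Previous results

Diaconis and Morton-Ferguson [DM] introduced this chain. Their results are as follows.

- Their main theorem (Theorem 4.12) says that for fixed $n$,
$$K(w,z)=\delta_{P(w),P(z)}/f^\lambda+O(1/q),$$
where $\lambda$ is the shape of $P(w)$. The constant is an unspecified function of $n$.
- Their Theorem 5.9 asserts that in every type the limit is uniform on Steinberg cells.
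- For fixed $W$ they obtain $\tau_{\rm mix}=\Omega(q)$, with a matching upper bound only for $\mathrm{GL}_3$. They ask for better estimates.

The underlying geometric form of Robinson–Schensted is due to Steinberg [St2]. Karp and Thomas [KT] developed a finite-field version and proved that it converges to the classical correspondence as $q\to\infty$. I know of no later improvement of the results of [DM].

### New results

**Theorem 1.** For all $n$ and $q$, if $P(w)=P(z)$ has shape $\lambda$, then
$$K(w,z)\ge \frac{1-3n^2/q}{f^\lambda}.$$
Hence $K(w,\cdot)$ is within total variation distance $3n^2/q$ of the uniform law on $\{z:P(z)=P(w)\}$.

Thus the main theorem of [DM] holds uniformly whenever $q/n^2\to\infty$. Some growth of $q$ is necessary. The longest element $w_0$ is alone in its cell, and $K(w_0,w_0)=q^{\binom n2}/|X|\le(1+1/q)^{1-n}$, so one needs $q/n\to\infty$. A macroscopic form of the conservation of $P$ nevertheless holds with no condition on $q$.

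**Theorem 2.** Let $(\sigma_m)$ be the stationary chain on $S_n$. For all $q,n,m$ and $i$,
$$\mathbb E\left(\frac{\sigma_m^{-1}(i)-\sigma_0^{-1}(i)}{n+1}\right)^2\le\frac{8m}{\sqrt n}.$$
If $m=o(\sqrt n)$ and $\varepsilon>0$ is fixed, then the expected number of entries whose boxes in $P(\sigma_0)$ and $P(\sigma_m)$ are more than $\varepsilon\sqrt n$ apart is $o(n)$, uniformly in $q$.

**Theorem 3.** There are absolute constants $c,C>0$ such that the following hold for all $q$.

(a) In every type, with Coxeter number $h$,
$$\frac{1-\cos(\pi/h)}{q+1}\le\gamma\le\frac2{q+1},\qquad \frac{q-1}2\log\frac1{2\varepsilon}\le\tau_{\rm mix}(\varepsilon)\le Cqh^2\log\frac{|W|}\varepsilon .$$

(b) For $\mathrm{GL}_n$, we have $\gamma\le\min\{40\,n^{-1/2},\,80\,q^{-1}n^{-1/4}\}$ and
$$c\,(qn^{1/4}+n^{1/2})\le\tau_{\rm mix}(1/4)\le Cqn^2\log n.$$

The last theorem needs some notation. Let $\mathbf G$ be the underlying algebraic group, of rank $r$. For unipotent $u$, let $I_u$ be the set of irreducible components of the Springer fibre, and let $A_u$ be the component group of the centralizer. We use the following results of Steinberg and Spaltenstein ([St1], [Sp, Ch. II]).

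- All members of $I_u$ have the same dimension $d$, and $\dim C_{\mathbf G}(u)=r+2d$.
- Generic relative position is a bijection $\bigsqcup_u (I_u\times I_u)/A_u\to W$, where $u$ runs over the unipotent classes.

Write $\Omega_w$ for the orbit corresponding to $w$. Two elements $w,z$ lie in the same *Steinberg cell* if they have the same $u$ and $\Omega_w,\Omega_z$ have the same first projection.

Frobenius preserves relative positions, so it preserves each unipotent class. By Lang's theorem we may therefore take $u\in G$. Let $\varphi$ be the permutation of $I_u$ induced by Frobenius. For a permutation $\theta$ of $I_u$, let $m_\theta(w,z)$ count the triples $(C_0,C_1,C_2)$ of $\theta$-fixed components with $(C_0,C_1)\in\Omega_w$ and $(C_0,C_2)\in\Omega_z$.

**Theorem 4.** If $w,z$ lie in different Steinberg cells, then $K(w,z)=O(1/q)$. If they lie in the same cell, then
$$K(w,z)=\frac1{|A_u|}\sum_{a\in A_u}\frac{m_{a\varphi}(w,z)}{|I_u^{a\varphi}|}+O(q^{-1/2}),$$
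where $0/0=0$. The constants depend only on the root datum.

When $\varphi$ is trivial, the main term on the cell of $C_0$ is the Burnside process on orbits of $\mathrm{Stab}_{A_u}(C_0)$ in $I_u$. It is uniform if and only if that stabilizer acts trivially.

For $\mathrm{Sp}_4(\mathbb F_q)$ with $q$ odd, there is a simple reflection $s$ with $K(s,s)\to2/3$.

The last assertion shows that Theorem 5.9 of [DM] is false as stated. Theorem 4 replaces it.

For fixed rank, the dependence on $q$ in Theorems 1 and 3 is sharp. I do not determine the optimal exponents of $n$.

## 2. Preliminaries

Put $t=1/q$. Let $(u,F)$ be uniform in $Z=\{(u,F)\in U\times X:uF=F\}$, and let $w$ be the Bruhat cell of $F$. Each Bruhat cell contributes $|U|$ pairs, so $w$ is uniform.

Let $X_u$ be the set of flags fixed by $u$, and put $n_w(u)=|X_u\cap UwB|$. Then
$$K(w,z)=\frac1{|U|}\sum_{u\in U}\frac{n_w(u)n_z(u)}{|X_u|}.\tag{1}$$
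Inner products of functions on $W$ use the uniform probability measure. By (1), $\langle f,Kf\rangle=\mathbb E\big[\mathbb E[f(w)\mid u]^2\big]$. Thus $0\le K\le1$ as an operator, and
$$\mathcal E(f):=\langle f,(1-K)f\rangle=\mathbb E\operatorname{Var}(f(w)\mid u)=\min_g\mathbb E(f(w)-g(u))^2.\tag{2}$$
The gap is $\gamma=\min_f\mathcal E(f)/\operatorname{Var}f$. We also use the standard bounds [LP, Ch. 12]
$$(\gamma^{-1}-1)\log\frac1{2\varepsilon}\le\tau_{\rm mix}(\varepsilon)\le\Big\lceil\gamma^{-1}\log\frac{|W|}\varepsilon\Big\rceil.\tag{3}$$

For $\mathrm{GL}_n$, write $u=1+x$, with $x$ in the space $\mathfrak n$ of strictly upper triangular matrices. Let $E$ be the standard flag, $E_i=\langle e_1,\dots,e_i\rangle$.

Suppose $x$ is nilpotent of Jordan type $\lambda$ on a space $M$. Let $c_k=c_k(\lambda)$ be the column lengths of $\lambda$. Write $\lambda\pm\square_k$ for the result of adding or removing a box in column $k$. For $k\geq1$, the subspace
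$$L_k=xM+\ker x^{k-1}$$
has codimension $c_k$. Set $L_0=\emptyset$ and $t^{c_0}=0$. Two facts follow from $\dim\ker x^k=c_1+\dots+c_k$.

**(J1)** An $x$-stable hyperplane has type $\lambda-\square_k$ exactly when it contains $L_k$ but not $L_{k+1}$. The number of such hyperplanes is
$$\kappa_k(\lambda)=\frac{q^{c_k}-q^{c_{k+1}}}{q-1}.$$

**(J2)** Extend $x$ to $M\oplus\langle e\rangle$ by $xe=v\in M$. The new type is $\lambda+\square_k$ exactly when $v\in L_k\setminus L_{k-1}$. We then write $\operatorname{ht}v=k$. The proportion of such $v$ is $t^{c_k}-t^{c_{k-1}}$.

Let $N(\lambda)$ be the number of $x$-stable complete flags. This is the Green polynomial $Q^\lambda_{(1^n)}(q)$. By (J1),
$$N(\lambda)=\sum_k\kappa_k(\lambda)N(\lambda-\square_k).\tag{4}$$
For a stable flag $F$, let $T(x,F)$ be the standard tableau recording the types of the restrictions $x|F_i$.

## 3. Proof of Theorem 1

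The next lemma is a quantitative form of Gansner's argument [Ga]. It uses only one polynomial condition for each tableau entry.

**Lemma 5.** Conditionally on $w$, the probability that $T(x,E)=P(w)$ and $T(x,F)=Q(w)$ is at least $1-n(n-1)t$.

*Proof.* Conjugating by $U$, assume $F=wE$. Write $a\prec b$ if $a<b$ and $w^{-1}(a)<w^{-1}(b)$. The entries $x_{ab}$ with $a\prec b$ are independent and uniform, and the other entries vanish.

Fix $i$, and let $\nu$ be the type of $x|E_i$. For $r\le i$, let $g_r$ be the number of entries at most $i$ in the first $r$ rows of $P(w)$. By Greene's theorem [Gr], $g_r$ is the largest size of a union of $r$ disjoint $\prec$-chains in $\{1,\dots,i\}$. By the Smith normal form, the gcd of the minors of size $i-r$ of $yI-x|E_i$ is $y^{i-\nu_1-\dots-\nu_r}$.

Consider a nonzero term of such a minor that uses $d$ diagonal entries. Its other $i-r-d$ entries link the remaining $i-d$ indices into $r$ disjoint chains. Hence $d\ge i-g_r$, and so for every $x$,
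$$\nu_1+\dots+\nu_r\le g_r.\tag{5}$$

Now let $r$ be the row of $P(w)$ containing $i$. Choose $r$ disjoint nonempty chains of total size $g_r$. Delete from $yI-x|E_i$ the rows indexed by their maxima and the columns indexed by their minima.

The coefficient of $y^{i-g_r}$ in the resulting minor is a polynomial of degree $g_r-r\le i-1$ in the free entries. It is a nonzero polynomial, because the product of the $x_{ab}$ along the chains has coefficient $\pm1$. By the Schwartz–Zippel lemma, it vanishes with probability at most $(i-1)t$. When it does not vanish, equality holds in (5) for this $r$.

Suppose $x|E_{i-1}$ has the type prescribed by $P(w)$. Equality in (5) for $r$, together with (5) for $r-1$, forces the new box into row $r$. A union bound over $i$ gives $\mathbb P(T(x,E)\ne P(w))\le\binom n2t$. Exchanging $E$ and $F$ gives the same bound for $Q(w)=P(w^{-1})$. ∎

To prove Theorem 1, we may assume $3n^2t<1$. Put $T=P(w)$ and $b=\sum_k\binom{c_k}2$.

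By (J1), for $x$ of type $\lambda$, the number of stable flags with a given tableau $S$ is $q^b\psi_S$, where $1\le\psi_S\le(1-t)^{-n}$. In particular $N(\lambda)\le f^\lambda q^b(1-t)^{-n}$. By (J2), the set $\mathfrak n_T=\{x:T(x,E)=T\}$ has size $\rho q^{-b}|\mathfrak n|$ for some $\rho\le1$.

For $x\in\mathfrak n_T$, let $a_w(x)$ be the proportion of stable flags with tableau $Q(w)$ that lie in $UwB$. Let a bar denote averaging over $\mathfrak n_T$. Lemma 5 says that $\rho\,\psi_{Q(w)}\bar a_w\ge1-n(n-1)t$. Hence $\rho\bar a_w\ge1-n^2t$, and the same holds for $z$.

Restrict the sum (1) to $\mathfrak n_T$ and use $a_wa_z\ge a_w+a_z-1$. This gives
$$K(w,z)\ge\frac{(1-t)^n}{f^\lambda}\,\rho\,\overline{a_wa_z}\ge\frac{(1-t)^n(1-2n^2t)}{f^\lambda}\ge\frac{1-3n^2t}{f^\lambda}.$$
The total variation bound follows because exactly $f^\lambda$ permutations have insertion tableau $T$. ∎

## 4. An inequality for Green polynomials

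We first recall a known monotonicity property (see [GP]) and include its proof.

**Lemma 6.** If $\mu\trianglelefteq\lambda$ in dominance order, then $N(\mu)\ge N(\lambda)$.

*Proof.* Let $\lambda^{[r]}$ be obtained by decreasing $\lambda_r$ by one and reordering. Then (4) reads $N(\lambda)=\sum_{r\le c_1(\lambda)}q^{r-1}N(\lambda^{[r]})$. Since $c_1(\mu)\ge c_1(\lambda)$, by induction it suffices to show $\mu^{[r]}\trianglelefteq\lambda^{[r]}$ for $r\le c_1(\lambda)$.

Let $a,b\ge r$ be the rows of $\lambda$ and $\mu$, respectively, that lose a box. A failure requires some $k$ with $a\le k<b$ at which the $k$th partial sums of $\lambda$ and $\mu$ agree. Take the least such $k$. Then $\lambda_k\le\mu_k=\mu_{k+1}\le\lambda_{k+1}$, so these four numbers are equal. Since $\lambda_a>\lambda_{a+1}$, we have $k>a$. The $(k-1)$st partial sums also agree, which contradicts minimality. ∎

Put $\tilde N(\lambda)=N(\lambda)/|\lambda|!$.

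**Proposition 7.** Suppose that $\lambda$, $\alpha=\lambda-\square_i$, $\beta=\lambda-\square_j$ and $\mu=\lambda-\square_i-\square_j$ are partitions, where $i=j$ is allowed. Then
$$\tilde N(\lambda)\tilde N(\mu)\ge\tilde N(\alpha)\tilde N(\beta).$$

For $i\neq j$, the limit $q\to\infty$ is the log-supermodularity of $f^\lambda/|\lambda|!$ observed by Björner [Bj]. The case $i=j$ is needed for the induction.

*Proof.* Put $r_k(\nu)=\tilde N(\nu-\square_k)/\tilde N(\nu)$ if $\kappa_k(\nu)>0$, and $r_k(\nu)=0$ otherwise. By (4), $\sum_k\kappa_k(\nu)r_k(\nu)=|\nu|$. With $k$ understood, abbreviate $\kappa_k(\nu)$ and $r_k(\nu)$ to $\kappa_\nu$ and $r_\nu$, and set
$$D_k=\kappa_\lambda r_\lambda+\kappa_\mu r_\mu-\kappa_\alpha r_\alpha-\kappa_\beta r_\beta .$$
Then $\sum_kD_k=0$.

Take a counterexample with $|\lambda|$ minimal. It has three properties.

(a) If $\kappa_\mu>0$, then $r_\mu\ge r_\alpha$ and $r_\mu\ge r_\beta$. Each inequality is either trivial or an instance of the proposition with largest partition $\alpha$ or $\beta$.

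(b) If all four values of $\kappa$ are positive, then $\Delta:=r_\lambda+r_\mu-r_\alpha-r_\beta\ge0$. Indeed, the proposition holds at $\lambda-\square_k$ and fails at $\lambda$, so $r_\lambda r_\mu\ge r_\alpha r_\beta$. By (a), $r_\mu\Delta\ge(r_\mu-r_\alpha)(r_\mu-r_\beta)\ge0$.

(c) For $k=i$, we have $\kappa_\lambda>0$ and $r_\lambda>r_\beta$. This restates the failure at $\lambda$.

*Case $i\ne j$.* Let $k\notin\{i,j\}$. By symmetry assume $j\ne k+1$. Then $\kappa_\lambda=\kappa_\beta\le\kappa_\alpha=\kappa_\mu$, so by (a) and (b),
$$D_k=\kappa_\lambda\Delta+(\kappa_\mu-\kappa_\lambda)(r_\mu-r_\alpha)\ge0.$$
For $k=i$, put $\eta=\kappa_\beta-\kappa_\lambda=\kappa_\mu-\kappa_\alpha\ge0$. By (a) and (c),
$$D_i=\kappa_\lambda(r_\lambda-r_\beta)+\kappa_\alpha(r_\mu-r_\alpha)+\eta(r_\mu-r_\beta)>0.$$
Symmetrically $D_j>0$. This contradicts $\sum_k D_k=0$.

*Case $i=j$.* Now $\alpha=\beta$. Put $\eta_k=\kappa_\lambda+\kappa_\mu-2\kappa_\alpha$. Then $\eta_i=(q-1)q^{c_i(\mu)}$, and $\eta_{i-1}=-\eta_i$ if $i>1$. All other $\eta_k$ vanish.

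For $k\ne i$ we have $\kappa_\lambda\le\kappa_\alpha\le\kappa_\mu$, so
$$D_k-\eta_kr_\alpha=\kappa_\lambda\Delta+(\kappa_\mu-\kappa_\lambda)(r_\mu-r_\alpha)\ge0.$$
For $k=i$,
$$D_i-\eta_ir_\alpha=\kappa_\lambda(r_\lambda-r_\alpha)+\kappa_\mu(r_\mu-r_\alpha)>0.$$
Summing gives $0>\eta_i\,(r_i(\alpha)-r_{i-1}(\alpha))$, where $r_0=0$. But if $r_{i-1}(\alpha)\neq0$, then $\alpha-\square_i\trianglelefteq\alpha-\square_{i-1}$, and Lemma 6 gives $r_i(\alpha)\ge r_{i-1}(\alpha)$. This is a contradiction. ∎

## 5. Jordan types determine card positions

By (2), a function of $w$ changes slowly if it can be estimated accurately from $x$. We construct such an estimate for the position of each card. It is a quantitative finite-field analogue of the asymptotic determinism of Schensted insertion, discovered by Romik and Śniady [RS].

### 5.1. Adding one card at a time

Write $Z_i$ for the set $Z$ attached to $\mathrm{GL}_i$. Restricting the matrix and the flag to $E_i$ gives a map $Z_{i+1}\to Z_i$. A preimage of $(x,F)$ is specified by
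$$j\in\{0,\dots,i\},\qquad d\in E_i/F_j,\qquad v=xe_{i+1}\in -xd+F_j.$$
The new flag consists of $F_0,\dots,F_j$, followed by $F_l+\langle e_{i+1}+d\rangle$ for $j\le l\le i$.

Each $j$ accounts for $q^i$ preimages. Choosing uniform preimages successively therefore gives a sequence $(x_i,F^i)$, each uniform in $Z_i$. Card $i+1$ is inserted after the first $j$ cards, with $j$ uniform and independent of the past.

For $n\geq i$, let $Y_{i,n}$ be the position of card $i$ among $n$ cards, divided by $n+1$. The next insertion increases this position by one with probability $Y_{i,n}$. Hence $(Y_{i,n})_{n\ge i}$ is a martingale.

Let $\lambda^i$ be the type of $x_i$, and write $\lambda^i=\lambda^{i-1}+\square_{H_i}$. A given strictly upper triangular matrix of type $\lambda$ occurs as $x_i$ with probability $\tilde N(\lambda)q^{-\binom i2}$. So, given $x_i$ of type $\lambda$, the next column $v$ has height $k$ with probability
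$$p_k(\lambda)=(t^{c_k}-t^{c_{k-1}})\,\tilde N(\lambda+\square_k)/\tilde N(\lambda).$$
Given $x_i$ and this height, $v$ is uniform on $L_k\setminus L_{k-1}$.

Adding a box in a column $a\ne k$ does not decrease the first factor in $p_k$. Proposition 7 therefore gives
$$p_k(\mu+\square_a)\ge p_k(\mu)\qquad(k\ne a).\tag{6}$$

Our estimate is the following function of $x_i$:
$$\Phi_i=\sum_{k\le H_i}p_k(\lambda^{i-1}).$$

**Proposition 8.** For all $q$ and all $i\le n$, we have $\mathbb E(Y_{i,n}-\Phi_i)^2\le\sqrt{8/i}$.

*Proof.* Put $\phi=\mathbb E[Y_{i,n}\mid x_i]=\mathbb E[Y_{i,i}\mid x_i]$.

*Step 1: $\phi\le\Phi_i$.* We compute in two ways the probability that the next column $v$ lies outside $E_{i-1}$.

First condition on $(x_i,F^i)$ and $j$. Since $x_iE_i\subset E_{i-1}$, the probability is $1-t$ if card $i$ is among the first $j$ cards, and zero otherwise. Averaging gives
$$\mathbb P(v\notin E_{i-1}\mid x_i)=(1-t)(1-\phi).$$

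Next condition on $x_i$ and on $\operatorname{ht}v=k>H_i$. By (J1), $L_k\not\subset E_{i-1}$. So $E_{i-1}$ contains a proportion exactly $t$ of $L_k$, and at least $t$ of $L_{k-1}$. Thus $v\notin E_{i-1}$ with probability at least $1-t$. Using (6),
$$1-\phi\ge\sum_{k>H_i}p_k(\lambda^i)\ge\sum_{k>H_i}p_k(\lambda^{i-1})=1-\Phi_i.$$

*Step 2: the probabilities $p_k$ are small.* We adapt an argument of Vershik and Kerov [VK]. Put
$$\delta=\mathbb E\sum_kp_k(\lambda^{i-1})^2=\mathbb E\,p_{H_i}(\lambda^{i-1}).$$
Given $\lambda^i=\lambda$, the matrix $x_i$ is uniform among strictly upper triangular matrices of that type. Up to conjugation, this is the same as fixing the matrix and choosing a uniform stable flag. Hence
$$\mathbb P(H_i=k\mid\lambda^i=\lambda)=\frac{\kappa_k(\lambda)\tilde N(\lambda-\square_k)}{i\,\tilde N(\lambda)}.$$
The product of this with $p_k(\lambda-\square_k)$ is at most $\kappa_k(\lambda)t^{c_k(\lambda)-1}/i\le2/i$. A partition of $i$ has at most $\sqrt{2i}$ removable boxes. Therefore $\delta\le\sqrt{8/i}$.

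*Step 3.* Given $\lambda^{i-1}$, the law of $H_i$ is $(p_k(\lambda^{i-1}))_k$. It follows that $\mathbb E\Phi_i=(1+\delta)/2$. Also $\mathbb E\Phi_i^2\ge1/3$, since the conditional second moment is an upper Riemann sum for $\int_0^1y^2\,dy$.

On the other hand, $\mathbb E\phi=1/2$ and $\mathbb EY_{i,n}^2\le1/3$. Since $\phi\le\Phi_i\le1$,
$$\mathbb E(Y_{i,n}-\Phi_i)^2=\mathbb EY_{i,n}^2-\mathbb E\Phi_i^2+2\,\mathbb E[\Phi_i(\Phi_i-\phi)]\le2\,\mathbb E(\Phi_i-\phi)=\delta.\qquad∎$$

### 5.2. Proof of Theorem 2

Let $f_i(w)=w^{-1}(i)/(n+1)$. By (2) and Proposition 8, $\mathcal E(f_i)\le\sqrt{8/i}$.

The automorphism $g\mapsto w_0(g^{\mathsf T})^{-1}w_0$ preserves $B$ and $U$. So $K$ is invariant under $w\mapsto w_0ww_0$, which gives $\mathcal E(f_i)=\mathcal E(f_{n+1-i})$. Hence $\mathcal E(f_i)\le4/\sqrt n$ for every $i$. Since $1-K^m\le m(1-K)$,
$$\mathbb E(f_i(\sigma_m)-f_i(\sigma_0))^2=2\langle f_i,(1-K^m)f_i\rangle\le8m/\sqrt n.$$

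For the second assertion we use [RS, Theorem 5.1]. It gives a continuous $\Gamma:[0,1]\to\mathbb R^2$ with the following property. For fixed $y$, row-insert $y$ after $i-1$ independent uniform variables on $[0,1]$. The position of the new box, divided by $\sqrt i$, tends to $\Gamma(y)$ in probability as $i\to\infty$.

Generate a uniform $w$ by letting $w^{-1}(i)$ be the rank of $\xi_i$ among independent uniform variables $\xi_1,\dots,\xi_n$. Then $P(w)$ is the recording tableau of this sequence. Integrate the cited theorem over $y$ and apply the Glivenko–Cantelli theorem. For an independent uniform index $i\le n$, the box of $i$ in $P(w)$ is then
$$\sqrt i\;\Gamma(f_i(w))+o(\sqrt n)$$
in probability. This applies to both $\sigma_0$ and $\sigma_m$, since both are uniform. The first assertion and the continuity of $\Gamma$ complete the proof. ∎

### 5.3. The gap bounds in Theorem 3(b)

We have $\operatorname{Var}f_n=\frac{n-1}{12(n+1)}$ and $\mathcal E(f_n)\le\sqrt{8/n}$. This gives $\gamma\le40/\sqrt n$ for $n\ge13$. For smaller $n$ it follows from $\gamma\le1$.

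For the second bound, let $f$ be the indicator that card $n-1$ precedes card $n$, so $\operatorname{Var}f=1/4$. Take $L_k$ and $\operatorname{ht}$ with respect to $x|E_{n-2}$. Put $g(x)=0$ if $xE_n\subset L_{H_{n-1}}$, and $g(x)=1$ otherwise. By (2), $\gamma\le4\,\mathbb P(f\ne g)$.

Conjugation by $U$ preserves $g$ and all the types $\lambda^i$, so assume $F=wE$. Write
$$xe_{n-1}=v_1,\qquad xe_n=ce_{n-1}+v_2,\qquad v_1,v_2\in E_{n-2}.$$
Then $g=0$ exactly when $c=0$ and $\operatorname{ht}v_2\le\operatorname{ht}v_1$.

Let $j_1$ and $j_2$ count the cards at most $n-2$ that precede $n-1$ and $n$, respectively. Given $w$ and $x|E_{n-2}$, the vectors $v_a$ are independent and uniform in $F^{n-2}_{j_a}$. The scalar $c$ is independent and uniform if $f=1$, and is zero if $f=0$.

Let $\mathcal D$ be the event that the vector of the later of the two cards has height at most that of the earlier card. Then
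$$\mathbb P(f=1,g=0)=t\,\mathbb P(f=1,\mathcal D).$$
If $f=0$, condition also on $v_2$, of height $k$. Since $v_2\in F^{n-2}_{j_1}$, the set $L_{k-1}\cap F^{n-2}_{j_1}$ is empty or is a proper subspace of $L_k\cap F^{n-2}_{j_1}$. Hence $\mathbb P(f=0,g=1)\le t\,\mathbb P(f=0,\mathcal D)$. Altogether, $\gamma\le4t\,\mathbb P(\mathcal D)$.

Put
$$\zeta_a=\Big|\frac{j_a+1}n-\sum_{k\le\operatorname{ht}v_a}p_k(\lambda^{n-2})\Big|\qquad(a=1,2).$$
Then $\zeta_1=|Y_{n-1,n-1}-\Phi_{n-1}|$, so Proposition 8 gives $\mathbb E\zeta_1\le2n^{-1/4}$. On $\mathcal D$, positions and heights are ordered oppositely, so $|j_1-j_2|\le n(\zeta_1+\zeta_2)$.

Given the order of the first $n-1$ cards and $x|E_{n-1}$, the variable $j_2$ equals $j_1$ with probability $2/n$. It takes each other value with probability $1/n$. The pairs $(j_1,v_1)$ and $(j_2,v_2)$ are exchangeable given $x|E_{n-2}$. Therefore
$$\mathbb P(\mathcal D)\le2\,\mathbb P(|j_1-j_2|\le2n\zeta_1)\le8\,\mathbb E\zeta_1+4/n\le20\,n^{-1/4}.$$
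This proves $\gamma\le80\,q^{-1}n^{-1/4}$. The lower bound on $\tau_{\rm mix}(1/4)$ follows from (3) and $\tau_{\rm mix}(1/4)\ge1$. ∎

## 6. Rapid mixing

For a simple reflection $s$, put $R_sf(w)=f(ws)$ and $\Pi_s=(1+R_s)/2$. For a set $J$ of pairwise commuting simple reflections, $\Pi_J=\prod_{s\in J}\Pi_s$ is an orthogonal projection.

**Lemma 9.** In every type, $\|f-\Pi_Jf\|^2\le\frac{q+1}2\,\mathcal E(f)$.

*Proof.* Let $G_J\supset B$ be the parabolic subgroup attached to $J$, and let $\bar F$ be the image of $F$ in $G/G_J$. By (2),
$$\mathcal E(f)\ge\mathbb E\operatorname{Var}(f(w)\mid u,\bar F).$$
Condition on $\bar F$. By $U$-equivariance, assume $\bar F=yG_J$ with $y$ minimal in its coset $yW_J$.

The fibre of $X$ over $\bar F$ is $\mathbb P^1(\mathbb F_q)^J$. Since $y\alpha_s>0$ for $s\in J$, a point whose finite coordinates are indexed by $I\subset J$ lies in the Bruhat cell of $y\prod_{s\in I}s$. For the same reason, the stabilizer of $\bar F$ in $U$ is $U\cap yUy^{-1}$. It acts on the fibre by translations, through a surjection onto $\mathbb F_q^J$.

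The conditional model is thus a product of $|J|$ copies of the Burnside process for $\mathbb F_q$ acting on $\mathbb P^1(\mathbb F_q)$. That process changes orbit with probability $1/(q+1)$. Consequently
$$\mathbb E\operatorname{Var}(f(w)\mid u,\bar F)=\Big\langle f,\Big(1-\prod_{s\in J}\frac{q+R_s}{q+1}\Big)f\Big\rangle.$$
The product is the identity on the range of $\Pi_J$. On the orthogonal complement its eigenvalues are at most $(q-1)/(q+1)$. The lemma follows. ∎

### 6.1. Proof of Theorem 3(a)

The Dynkin diagram is a tree, so the simple reflections split into two sets $J,J'$, each pairwise commuting. Put $\bar\Pi=(\Pi_J+\Pi_{J'})/2$. By Lemma 9, $\gamma$ is at least $2/(q+1)$ times the gap of $\bar\Pi$. We find that gap using a monotone eigenfunction, following Wilson [Wi].

Normalize roots to have length one. The Gram matrix of the simple roots has an eigenvector $(a_s)$ with positive entries and eigenvalue $\vartheta=1-\cos(\pi/h)$ [Hu, §3.17]. Put $v=\sum_s a_s\alpha_s$, so that $\langle v,\alpha_s\rangle=\vartheta a_s>0$.

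The $W_J$-average of $v$ is $v-\vartheta\sum_{s\in J}a_s\alpha_s$, and similarly for $J'$. Hence $\Psi(w)=-\langle v,wv\rangle$ satisfies $\bar\Pi\Psi=(1-\vartheta/2)\Psi$. The function $\Psi$ is strictly increasing in Bruhat order, because for positive roots $\beta$ with $w\beta>0$,
$$\Psi(ws_\beta)-\Psi(w)=2\langle v,\beta\rangle\langle v,w\beta\rangle>0.$$

By the lifting property, $w\mapsto\min(w,ws)$ and $w\mapsto\max(w,ws)$ preserve Bruhat order. So each $\Pi_s$, and hence $\bar\Pi$, preserves increasing functions.

Let $f$ be a nonconstant eigenfunction of $\bar\Pi$, with eigenvalue $\xi\geq0$. Choose $a$ so large that both $a\Psi\pm f$ are increasing. Applying $\bar\Pi^m$ gives
$$\xi^m|f(w)-f(e)|\le a(1-\vartheta/2)^m(\Psi(w)-\Psi(e))$$
for all $m$ and $w$. Thus $\xi\le1-\vartheta/2$, and $\gamma\ge\vartheta/(q+1)$.

For the upper bound, fix a simple root $\alpha$, and let $\chi:U\to\mathbb F_q$ be the corresponding coordinate homomorphism. Let $f$ be the indicator of $w^{-1}\alpha>0$. Given $F$, the value $\chi(u)$ is uniform if $f=1$ and is zero if $f=0$. Therefore
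$$\mathcal E(f)\le\mathbb E\operatorname{Var}(f\mid\chi(u))=\frac1{2(q+1)}.$$
Since $\operatorname{Var}f=1/4$, we get $\gamma\le2/(q+1)$. The mixing bounds follow from (3). ∎

### 6.2. The mixing upper bound in Theorem 3(b)

Here $C$ denotes an absolute constant that may change from line to line. For $g:S_n\to\mathbb R$, put $\mathcal A(g)=\sum_s\|g-\Pi_sg\|^2$ and $\operatorname{Ent}(g^2)=\mathbb E[g^2\log (g^2/\|g\|^2)]$. We need the log-Sobolev inequality
$$\operatorname{Ent}(g^2)\le Cn^2\mathcal A(g).\tag{7}$$

We derive it from Lee and Yau [LY, Theorem 5]. Their theorem says that for a uniform $\lfloor n/2\rfloor$-subset $\xi$ of $\{1,\dots,n\}$ and any function $\bar g$ of $\xi$,
$$\operatorname{Ent}(\bar g^2)\le\frac Cn\sum_{a<b}\mathbb E\big(\bar g((a\,b)\xi)-\bar g(\xi)\big)^2.$$
Let $\xi$ be the set of cards in the first $\lfloor n/2\rfloor$ positions, and take $\bar g=\mathbb E[g^2\mid\xi]^{1/2}$. By the triangle inequality, and because transpositions form a conjugacy class, the sum is at most $\sum_{a<b}\mathbb E(g(w(a\,b))-g(w))^2$.

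Each transposition is a product of fewer than $2n$ adjacent transpositions, each used at most twice. So $\operatorname{Ent}(\bar g^2)\le Cn^2\mathcal A(g)$. Given $\xi$, the two halves of the deck are independent and uniform. By the chain rule and tensorization of entropy, the optimal ratio $\ell_n=\sup_g\operatorname{Ent}(g^2)/\mathcal A(g)$ satisfies
$$\ell_n\le\max(\ell_{\lfloor n/2\rfloor},\ell_{\lceil n/2\rceil})+Cn^2,\qquad \ell_1=0.$$
This proves (7).

Now let $f\ge0$ with $\mathbb Ef=1$. Let $J$ and $J'$ be the odd and even simple reflections, and put $g=\Pi_J\Pi_{J'}f$. By Lemma 9 and the triangle inequality,
$$\|f\|^2-\|g\|^2=\|f-\Pi_{J'}f\|^2+\|(1-\Pi_J)\Pi_{J'}f\|^2\le\tfrac52(q+1)\mathcal E(f).\tag{8}$$

We bound $\mathcal A(g)$ as in the detectability lemma [AAV]. Put $g_0=\Pi_{J'}f$ and $g_k=\Pi_{s_{2k-1}}g_{k-1}$, with $\Pi_{s_j}=1$ for $j\ge n$. The reflection $s_{2k}$ fixes $g_{k-1}$ and commutes with every projection applied after $g_{k+1}$ is formed. Hence
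$$\|g-\Pi_{s_{2k}}g\|^2\le\|g_{k+1}-g_{k-1}\|^2=\|g_{k-1}\|^2-\|g_{k+1}\|^2.$$
The odd reflections fix $g$. Summing over $k$ gives $\mathcal A(g)\le2(\|f\|^2-\|g\|^2)$.

Since $g\geq 0$ and $\mathbb Eg=1$, Jensen's inequality gives $\|g\|^2\log\|g\|^2\le\operatorname{Ent}(g^2)$. Also $1\le\|g\|^2\le\|f\|^2\le n!$, and $y\log y$ has derivative at most $1+\log n!$ on $[1,n!]$. Combining these facts with (7) and (8),
$$\|f\|^2\log\|f\|^2\le\Lambda\,\mathcal E(f),\qquad\Lambda=Cqn^2.$$

Because $K^2\le K$, we have $\|Kf\|^2\le\|f\|^2-\mathcal E(f)$. Hence $\log\|Kf\|^2\le(1-1/\Lambda)\log\|f\|^2$. Iterating,
$$\log\|K^mf\|^2\le e^{-m/\Lambda}\log n!.$$
The total variation distance from uniform is at most $\frac12(\|K^mf\|^2-1)^{1/2}$. So $Cqn^2\log n$ steps suffice from any start. ∎

## 7. Proof of Theorem 4

For unipotent $u'\in G$, let $M(u')$ count the triples $(F_0,F_1,F_2)\in X_{u'}^3$ in which $F_1$ and $F_2$ have positions $w$ and $z$ relative to $F_0$. Averaging (1) over the base flag gives
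$$K(w,z)=\frac1{|U||X|}\sum_{u'\text{ unipotent}}\frac{M(u')}{|X_{u'}|}.\tag{9}$$

Fix a geometric class with rational representative $u$ and Springer fibre of dimension $d$. For $a\in A_u$, choose $g_a\in\mathbf G$ such that $g_a^{-1}\mathrm{Fr}(g_a)$ centralizes $u$ and represents $a$. Put $u_a=g_aug_a^{-1}$.

By the Lang–Steinberg theorem, the $G$-classes in this geometric class correspond to the Frobenius-twisted conjugacy classes of $A_u$. Moreover, $|C_G(u_a)|$ is $|C^\circ_{\mathbf G}(u_a)(\mathbb F_q)|$ times the order of the twisted centralizer of $a$. So the class contributes to (9) the amount
$$\frac1{|A_u|}\sum_{a\in A_u}\frac{|G|}{|U||X|\,|C^\circ_{\mathbf G}(u_a)(\mathbb F_q)|}\cdot\frac{M(u_a)}{|X_{u_a}|}.$$
We have $|G|/(|U||X|)=(q-1)^r$. A connected linear algebraic group of dimension $D$ has between $(q-1)^D$ and $(q+1)^D$ rational points. The first fraction inside the sum is therefore $q^{-2d}(1+O(1/q))$.

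Identify $I_{u_a}$ with $I_u$ using $g_a$. Frobenius then acts by $a\varphi$.

The Lang–Weil estimate [LW] says that a variety of dimension at most $D$, with $k$ Frobenius-stable geometric components of dimension $D$, has $kq^D+O(q^{D-1/2})$ rational points. It has $O(q^{D-1})$ points if $k=0$. Our varieties are fibres of finitely many families of finite type over $\mathbb Z$, so the constants depend only on the root datum.

The $3d$-dimensional components of the variety of triples are dense in those products $C_0\times C_1\times C_2$ whose generic relative positions are $w$ and $z$. Thus
$$|X_{u_a}|=q^d\big(|I_u^{a\varphi}|+O(q^{-1/2})\big),\qquad M(u_a)=q^{3d}\big(m_{a\varphi}(w,z)+O(q^{-1/2})\big).$$
The second error term is $O(1/q)$ if $m_{a\varphi}(w,z)=0$. This is always so unless $w,z$ lie in one Steinberg cell belonging to $u$.

If $I_u^{a\varphi}$ is nonempty, divide these two estimates. If it is empty, then $M(u_a)/|X_{u_a}|\le|X_{u_a}|^2=O(q^{2d-2})$, and the contribution is $O(q^{-2})$. Summing over the at most $|W|$ classes proves both asymptotic formulas.

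**Trivial Frobenius action.** Suppose $\varphi$ is trivial, and put $H=\mathrm{Stab}_{A_u}(C_0)$. The elements of the cell of $C_0$ correspond to the $H$-orbits $O_w=\{C_1:(C_0,C_1)\in\Omega_w\}$. The main term becomes
$$\frac1{|H|}\sum_{a\in H}\frac{|O_w^a|\,|O_z^a|}{|I_u^a|}.$$
This is formula (1) for the action of $H$ on $I_u$. It is uniform if the action is trivial.

Otherwise $|I_u^a|$ is not constant in $a$. The diagonal entry at the orbit $\{C_0\}$ is the average of $1/|I_u^a|$. By Jensen's inequality and Burnside's lemma, it strictly exceeds the reciprocal of the number of orbits. So the main term is not uniform.

**The group $\mathrm{Sp}_4$.** This computation is direct. Let $q$ be odd and let $\omega$ be the symplectic form on $V=\mathbb F_q^4$. A flag is a line $F_1$ inside a Lagrangian plane $F_2$. Let $E$ be the base flag, and let $s$ be the simple reflection whose Bruhat cell consists of the $q$ flags with $F_2=E_2$ and $F_1\ne E_1$.

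The stabilizer in $U$ of such a flag consists of the elements $1+x$ acting trivially on $E_2$ and on $V/E_2$. These correspond bijectively to the quadratic forms $a\mapsto\omega(xa,a)$ on the plane $V/E_2$. A uniform form is split nondegenerate with probability $\frac12+O(1/q)$, and anisotropic with probability $\frac12+O(1/q)$.

Suppose the form is nondegenerate, so that $\ker x=E_2$. All $q+1$ flags with $F_2=E_2$ are fixed. Every other fixed flag has $F_1=\langle xa\rangle$ and $F_2=\langle a,xa\rangle$, where $a\notin E_2$ and $\omega(xa,a)=0$. Each isotropic line in $V/E_2$ gives $q$ such flags.

There are therefore $3q+1$ fixed flags in the split case and $q+1$ in the anisotropic case. Hence
$$K(s,s)=\frac12\cdot\frac q{3q+1}+\frac12\cdot\frac q{q+1}+O(1/q)\longrightarrow\frac23 .$$
A uniform distribution on a finite set cannot have an atom of mass $2/3$. ∎
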